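# Universal interaction control of an impurity in trapped mixtures of ultracold bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an impurity and two bosonic majority species in a one-dimensional double well. The two majority-impurity contact couplings are the only controls. For this system, Becker, Pyzh and Schmelcher found numerically a protocol that stores the impurity in the target well with probability 0.998 after one transfer and 0.992 after two, while entanglement accumulates. We prove, for the full continuum Hamiltonian, that arbitrarily weak couplings approximate every unitary operation that commutes with parity. This holds for all particle numbers $N_A,N_B\ge2$, all intra-species couplings and every Gaussian barrier, with no assumption on the spectrum. In particular, the impurity can be transferred indefinitely often with arbitrarily small total error, with both majority species restored and disentangled after each transfer. We also obtain the optimal fidelity for any target state, and a bound on long-time storage at strong attraction. We do not bound the duration of the pulse sequences.

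## I. Introduction

Ultracold bosons in a double well provide a simple setting in which interactions change the character of tunneling. Above a critical repulsion, an imbalanced cloud traps itself in one well [1,2]. In a mixture, one component can modify the tunneling of another. Tunable couplings [3] therefore allow one to steer an impurity by means of a bosonic medium [4,5], or to entangle two impurities through it [6].

Becker, Pyzh and Schmelcher [7] applied this idea to a triple mixture. Two majority species of ten atoms each occupy opposite wells. An impurity tunnels between them and is pinned by ramping its couplings to both. The simulated storage probabilities are 0.998 after the forward transfer and 0.992 after the return. The authors point out that the errors and the entanglement may grow with further cycles, and they leave superposition states open. It was not known whether these limitations belong to the protocol or to interaction control itself.

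Mathematical control theory addresses questions of this kind. In infinite dimensions the natural goal is approximate controllability [8]. Sufficient conditions are known in terms of nonresonant chains of transitions [9] and, for bounded control Hamiltonians, in terms of Lie algebras [10]. For a tunable delta potential acting on one particle in a box, Mantile proved local controllability [11].

The closest result is that of Balmaseda, Lonigro and Pérez-Pardo [12]. They extended the nonresonance criterion to singular controls and proved global approximate controllability of that single particle in the even sector. Their criterion fails for the uncoupled triple mixture, because a transition involving one majority species recurs at the same frequency for every state of the other.

In this work we determine all operations that the two couplings can approximate. We show that parity is the only obstruction. The main tool is a fast modulation of one coupling. Such a modulation is known to excite fast pairs of atoms [13,14], and rapidly varying controls are a familiar source of new generators [15]. The additional observation here is that a fast impurity is insensitive to all bounded controls. This turns commutators of accessible generators into ordinary operator products, so that controllability reduces to the absence of hidden symmetries. We then prove that there are none.

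Section II introduces the model and Sec. III the method. Section IV contains the main theorem and its consequences for transfer, entanglement and storage. We conclude in Sec. V. The appendices prove the auxiliary statements.

## II. Setup, Hamiltonian and Propagation Protocol

We use the model and the harmonic units of Ref. [7]. The impurity $C$ has coordinate $x_0$. The species $A$ and $B$ contain $N_A,N_B\ge2$ bosons, and the $A$ atoms have coordinates $x_1,\dots,x_{N_A}$. All atoms have unit mass and move in the potential

$$V(x)=\frac{x^2}{2}+b(x),\qquad b(x)=\frac{h}{\sqrt{2\pi}\,w}e^{-x^2/2w^2},\qquad h,w>0 .$$

With $g=(g_{AC},g_{BC})$, the Hamiltonian is

$$H(g)=H+g_{AC}W_A+g_{BC}W_B,\qquad H=H_A+H_B+H_C, \tag{1}$$

$$H_\sigma=\sum_{i\in\sigma}\Big(-\tfrac12\partial_i^2+V(x_i)\Big)+g_{\sigma\sigma}\sum_{i<j\in\sigma}\delta(x_i-x_j),\qquad W_\sigma=\sum_{j\in\sigma}\delta(x_0-x_j).$$

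The fixed couplings $g_{AA}$ and $g_{BB}$ are arbitrary real numbers. Reference [7] uses $N_A=N_B=10$, $h=8$, $w=0.5$ and $g_{AA}=g_{BB}=0.2$.

Equation (1) is a quadratic form on $Q=\{\psi\in L^2:\nabla\psi,\ |x|\psi\in L^2\}$. Let $\Gamma_{ij}$ denote restriction to $x_i=x_j$, so that $\delta(x_i-x_j)=\Gamma_{ij}^\dagger\Gamma_{ij}$. Put $\Gamma_i=\sqrt{b(x_i)}$, and let $\beta$ label both kinds of operator. The one-dimensional Sobolev inequality gives

$$\|\Gamma_\beta\psi\|^2\le C\|\psi\|\,\|\psi\|_Q . \tag{2}$$

Hence $H(g)$ is self-adjoint and bounded below, with discrete spectrum. All these operators are also defined without Bose symmetry, which we use in the proofs.

### A. Initial state and parity

The initial state of Ref. [7] is a product $\Psi_0=\varphi_L\otimes\Phi_A\otimes\Phi_B$ of ground states in tilted wells, with the impurity on the left. Our results allow any normalized $\Psi_0$.

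Let $\Pi_\sigma$ reflect all coordinates of species $\sigma$. The total parity $\Pi=\Pi_A\Pi_B\Pi_C$ commutes with every $H(g)$. We write $P_\pm=(1\pm\Pi)/2$, and we denote by $\mathcal M$ the algebra of bounded operators that commute with $\Pi$.

### B. Propagation

Fix any $\gamma>0$. An *admissible protocol* is a piecewise constant function $g:[0,t_f]\to[-\gamma,\gamma]^2$, and $U_g$ is its propagator. For $\gamma\le0.2$ the couplings stay within the range $[-2,0.2]$ of the protocol in Ref. [7].

Let $\mathcal G$ be the strong closure of the set of these propagators in the unitary group. Thus $U\in\mathcal G$ means that one protocol can approximate $U$ arbitrarily well on any given finite set of states.

## III. Method and Analytical Approach

The contact operators are singular, but their time integrals are bounded. For bounded, compactly supported $f$, define

$$W_\sigma[f]=\int f(t)\,e^{itH}W_\sigma e^{-itH}\,dt .$$

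For a pair $\beta=(i,j)$, put $r=(x_i-x_j)/\sqrt2$. Split the free oscillator Hamiltonian of all atoms as $H_{\rm osc}=H_r+H_\perp$, where $H_r$ acts on $r$.

**Lemma 1.** Let $\psi(t)$ solve the Schrödinger equation for a piecewise constant control. On bounded time intervals, and uniformly for bounded controls,

$$\|\Gamma_\beta\psi(t)\|_{L^3_t}\le C\|\psi\|. \tag{3}$$

For pairs $\beta$ and $0<\delta\le1$,

$$\|\Gamma_\beta\psi(t+\delta)-e^{-i\delta H_\perp}\Gamma_\beta\psi(t)\|_{L^2_t}\le C\delta^{1/4}\|\psi\|. \tag{4}$$

If $f$ is a real step function on $[0,t_f]$ and the control is $g_{\sigma C}=\epsilon f$, then in operator norm

$$e^{it_fH}U_g=1-i\epsilon W_\sigma[f]+O(\epsilon^2). \tag{5}$$

The proof is in Appendix A. For one particle and a delta potential, the quarter derivative in Eq. (4) is known [16].

By Eq. (3), $\|W_\sigma[f]\|\le C\|f\|_{L^3}$ and $\|U_g-U_{g'}\|\le C\|g-g'\|_{L^3}$. The second bound extends the propagator to all bounded controls. It also shows that jumps may be replaced by short linear ramps.

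Following Keyl [10], we consider the bounded self-adjoint operators $X$ with $e^{-isX}\in\mathcal G$ for all real $s$. Let $\mathfrak L\subset\mathcal M$ be their complex span.

**Lemma 2.** $\mathcal G$ is a group. $\mathfrak L$ is closed under commutators and under weak limits of bounded nets, and it contains every $W_\sigma[f]$.

*Proof.* Since $H(g)$ has discrete spectrum, there are times $t_n\to\infty$ with $e^{-it_nH(g)}\to1$ strongly. Thus $e^{itH(g)}=\lim e^{-i(t_n-t)H(g)}$ lies in $\mathcal G$, which is therefore a group.

The Trotter and commutator formulas show that the operators $X$ form a real vector space closed under $i[\cdot,\cdot]$. Its balls are convex and strongly closed, hence weakly closed. Taking real and imaginary parts gives the claim for $\mathfrak L$.

Finally, set $\epsilon=s/n$ in Eq. (5) and take the $n$th power. This gives $e^{-isW_\sigma[f]}\in\mathcal G$ for real step functions. Conjugation by $e^{itH}$, linearity and $L^3$ approximation give all $f$. ∎

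## IV. Results, Analysis and Discussion

### A. The reachable operations

**Theorem 1.** For all $N_A,N_B\ge2$, all real $g_{AA},g_{BB}$ and all $h,w,\gamma>0$, the group $\mathcal G$ consists of all unitaries that commute with $\Pi$.

The barrier is essential. At $h=0$ the center of mass decouples and cannot be controlled.

The proof rests on two propositions. The first excludes hidden symmetries and is proved in Appendix B.

**Proposition 1.** A bounded operator that commutes with all $W_A[f]$ and $W_B[f]$ is a linear combination of $1$ and $\Pi$.

The second describes a fast modulation and is proved in Appendix C. Fix a nonzero $\chi\ge0$ in $C_c^\infty(0,1)$, and put

$$L_\omega=\omega^{1/4}\,W_A[\chi e^{i\omega t}] .$$

The operators $L_\omega$ and $L_\omega^\dagger$ belong to $\mathfrak L$. They lower and raise the energy by about $\omega$.

**Proposition 2.** As $\omega\to\infty$:

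(a) $\|L_\omega\|$ stays bounded, and $L_\omega\to0$ strongly.

(b) $W_\sigma[f]L_\omega^\dagger\to0$ strongly, for $\sigma=A,B$ and $f$ supported in $[1,\infty)$.

(c) $\limsup\|L_\omega^\dagger\psi\|>0$ for every product $\psi$ of eigenvectors of $H_A$, $H_B$ and $H_C$.

Part (b) expresses that later control pulses do not act on the ejected impurity.

*Proof of Theorem 1.* Let $\mathcal A$ be the unital $*$-algebra generated by the $W_\sigma[f]$ with $f$ supported in $[1,\infty)$. Conjugation by $e^{it_nH}$, with recurrence times $t_n\to\infty$, shows that its strong closure contains every $W_\sigma[f]$. By Proposition 1 and the bicommutant theorem, this closure is $\mathcal M$. By Kaplansky's density theorem, every element of $\mathcal M$ is a strong limit of a bounded net in $\mathcal A$.

Take a product eigenvector $\psi$ of either parity. By (a) and (c), there is a sequence $\omega\to\infty$ along which $L_\omega L_\omega^\dagger$ converges weakly to some $Z\in\mathcal M$ with $\langle\psi,Z\psi\rangle>0$. For generators $Y_1,\dots,Y_k$ of $\mathcal A$, with $k\ge0$, form

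$$C_\omega=[\cdots[[L_\omega^\dagger,Y_1],Y_2],\dots,Y_k]\in\mathfrak L .$$

Apart from $L_\omega^\dagger Y_1\cdots Y_k$, every term in this commutator contains a factor $Y_iL_\omega^\dagger$. These terms tend strongly to zero by (b). Also $C_\omega L_\omega\to0$ strongly by (a). Therefore

$$[L_\omega,C_\omega]\longrightarrow Z\,Y_1\cdots Y_k\qquad\text{weakly}. \tag{6}$$

Lemma 2 gives $Z\mathcal A\subset\mathfrak L$, and then $Z\mathcal M\subset\mathfrak L$.

The set $\mathcal J=\{Z\in\mathcal M:Z\mathcal M\subset\mathfrak L\}$ is a right ideal, closed under bounded weak limits. For a generator $Y$, for $Z\in\mathcal J$ and for $X\in\mathcal M$,

$$YZX=[Y,ZX]+ZXY\in\mathfrak L .$$

Hence $\mathcal J$ is also a left ideal. It contains elements that are nonzero on each parity sector, so it contains all finite-rank operators on each sector. Taking limits gives $\mathcal J=\mathcal M$, and thus $\mathfrak L=\mathcal M$. Every unitary in $\mathcal M$ is $e^{-iX}$ for a bounded self-adjoint $X\in\mathcal M$. ∎

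### B. Single and back-and-forth transfer

For normalized states, write $\langle\Psi_k,\Pi\Psi_k\rangle=\sin\alpha_k$ with $|\alpha_k|\le\pi/2$.

**Corollary 1.** For any initial state $\Psi_0$ and any target $\Psi_1$,

$$\sup_g|\langle\Psi_1,U_g\Psi_0\rangle|=\cos\frac{\alpha_0-\alpha_1}{2}. \tag{7}$$

*Proof.* The norms $\|P_\pm\Psi_k\|=\cos(\pi/4\mp\alpha_k/2)$ are conserved. The Cauchy–Schwarz inequality in each sector gives the upper bound. A unitary in $\mathcal M$ that aligns both components attains it, and Theorem 1 applies. ∎

The ideal transfer is $\Pi_C$. It sends the impurity to the mirror position and leaves both majority species untouched. It commutes with $\Pi$, so it belongs to $\mathcal G$.

**Corollary 2.** For any $\Psi_0$ and $\epsilon>0$ there are admissible protocols $g_1,g_2,\dots$ such that

$$\|U_{g_n}\cdots U_{g_1}\Psi_0-\Pi_C^{\,n}\Psi_0\|\le\epsilon\qquad\text{for all }n. \tag{8}$$

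*Proof.* Choose $U_{g_n}$ to approximate $\Pi_C$ on $\Pi_C^{n-1}\Psi_0$ within $2^{-n}\epsilon$. By unitarity the errors at most add. ∎

Equation (8) controls the complete many-body wave function. For the initial state of Ref. [7], the majority species return to their original states after every transfer. The largest natural population of each species is then at least $1-\epsilon^2$, so entanglement does not accumulate.

Approximating a density operator by one of finite rank gives the same result in trace norm. Zero temperature is therefore not required.

### C. Superpositions and entanglement

A general unitary $u$ on the impurity does not commute with parity. The majority species can, however, serve as a reference for left and right, in the sense of Ref. [17]. Put $\Phi=\Phi_A\otimes\Phi_B$ and $\bar\Pi=\Pi_A\Pi_B$, and let $\eta=\langle\Phi,\bar\Pi\Phi\rangle$ be the overlap of $\Phi$ with its mirror image. For condensates localized in opposite wells, $\eta$ is exponentially small in $N_A+N_B$.

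**Corollary 3.** Given $u$, $\epsilon>0$ and a finite-dimensional space of impurity states, there is one admissible protocol such that, for all normalized $\varphi$ in that space,

$$\|U_g(\varphi\otimes\Phi)-u\varphi\otimes\Phi\|\le2|\eta|+\epsilon .$$

*Proof.* The case $|\eta|=1$ is trivial. Otherwise, rescale the even and odd parts of $\Phi$ to equal norm. This gives a unit vector $\tilde\Phi\perp\bar\Pi\tilde\Phi$ with $\|\Phi-\tilde\Phi\|\le|\eta|$. With $E=|\tilde\Phi\rangle\langle\tilde\Phi|$ and $E'=\bar\Pi E\bar\Pi$, the unitary

$$u\otimes E+\Pi_Cu\Pi_C\otimes E'+1\otimes(1-E-E')$$

commutes with $\Pi$. Apply Theorem 1. ∎

This includes every gate on the left-right qubit proposed in the outlook of Ref. [7].

The impurity can also mediate an arbitrary amount of entanglement between $A$ and $B$, although these do not interact. Choose orthonormal even states $A_k$ and $B_k$, and an impurity state $\varphi$ with $\langle\varphi,\Pi_C\varphi\rangle=\sin\alpha_0$. By Corollary 1, the state

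$$\varphi\otimes d^{-1/2}\sum_{k=1}^dA_k\otimes B_k$$

can be reached within any $\epsilon$. The partial transpose of the maximally entangled projector has norm $1/d$. The logarithmic negativity between $A$ and $B$ is therefore at least $\log_2[d(1-\epsilon^2)]$, for any $d$.

### D. Storage and effective potential analysis

Let $p_L(t)$ be the probability of finding the impurity at $x_0<0$, and put $p_*=\sin^2(\alpha_0/2)$. For the product state $\Psi_0$ we have $\sin\alpha_0=\eta\,\langle\varphi_L,\Pi_C\varphi_L\rangle$, so $p_*$ is at most of order $\eta^2$.

**Theorem 2.** (i) Every protocol, of any strength, has $p_L(t)\ge p_*$ at all times.

(ii) Let $N_B=10$, $h=8$, $w=0.5$ and $g_{BB}\ge0$. For every sufficiently large $\lambda$ there is an admissible loading protocol after which the constant couplings $g=(0,-\lambda)$ give

$$\sqrt{p_L(t)}\le\sqrt{p_*}+\sqrt{10^{-13}(1+t)}\qquad\text{for all }t\ge0 . \tag{9}$$

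The proof is in Appendix D. At strong attraction, the impurity and the $B$ atoms form one particle of mass 11 in the effective potential $11V$, whose tunneling is very slow. Theorem 1 lets us load this bound state and later unload it.

Apart from the unavoidable term $p_*$, the leak in Eq. (9) is at most about $10^{-6}$ up to $t=10^7$. Reference [7] reports $2\times10^{-3}$, averaged over a storage time of 310, at attraction $\lambda=2$. We have not computed how large $\lambda$ must be, and we do not claim Eq. (9) at $\lambda=2$.

## V. Conclusions and Outlook

We have shown that the two majority-impurity couplings control the continuum triple mixture completely, up to parity. The transfer errors and the growth of entanglement found in Ref. [7] are therefore not limitations of interaction control. Both can be made arbitrarily small, uniformly in the number of transfers. The same couplings implement gates on the impurity and entangle the two majority species.

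The explicit protocol of Ref. [7] retains the advantages of speed and simplicity. Our proof uses recurrences and high modulation frequencies, and it bounds neither the duration nor the bandwidth. The majority species are restored at the end of a transfer, but they need not stay self-trapped during it. The results concern the one-dimensional contact model, whereas an experiment must avoid transverse excitations and losses. Finding the shortest protocol of given accuracy and bandwidth remains open.

## Appendix A: Proof of Lemma 1

Let $U_0(t)=e^{-itH_{\rm osc}}$. The Hermite functions $\phi_n$ obey [18]

$$|\phi_n(0)|\le C(1+n)^{-1/4},\qquad\|\phi_n\|_\infty\le C(1+n)^{-1/12}. \tag{A1}$$

For a pair $\beta$, expand $\psi=\sum_n\phi_n(r)\psi_n$. Up to a constant factor,

$$\Gamma_\beta U_0(t)\psi=e^{-itH_\perp}\sum_n\phi_n(0)e^{-it(n+1/2)}\psi_n .$$

The Hausdorff–Young and Hölder inequalities, together with $\sum_n|\phi_n(0)|^6<\infty$, give Eq. (3) for $U_0$. For the bounded operators $\Gamma_i$ it is trivial. Parseval's identity and $|e^{ix}-1|^2\le4|x|^{1/2}$ give

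$$\|\Gamma_\beta(e^{-i\delta H_r}-1)U_0(t)\psi\|_{L^2_t}\le C\delta^{1/4}\|\psi\|. \tag{A2}$$

We use the Christ–Kiselev lemma [19]. It states that if an operator-valued integral kernel maps $L^{p'}$ to $L^p$ with $p'<p$, then so does its restriction to $s<t$, with norm larger by at most a factor depending on $p,p'$.

Write $H(g)=H_{\rm osc}+\sum_\beta c_\beta\Gamma_\beta^\dagger\Gamma_\beta$. For $\psi\in Q$, the solution is continuous in $Q$ and satisfies

$$\psi(t)-U_0(t-t_0)\psi(t_0)=-i\sum_\beta\int_{t_0}^tc_\beta(s)\,U_0(t-s)\Gamma_\beta^\dagger\Gamma_\beta\psi(s)\,ds .$$

Suppose that $D$ is bounded on $Q$ and that $\|DU_0(t)\psi\|_{L^p_t}\le a\|\psi\|$, with $p=2$ or $3$. The dual of the free $L^3$ estimate and the Christ–Kiselev lemma give, on $I=[t_0,t_1]$,

$$\|D[\psi(t)-U_0(t-t_0)\psi(t_0)]\|_{L^p(I)}\le Ca\sum_\beta\|\Gamma_\beta\psi\|_{L^{3/2}(I)} . \tag{A3}$$

To have a continuous kernel, one first inserts a spectral cutoff of $H_{\rm osc}$ after $D$ and then removes it.

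Take $D=\Gamma_\beta$ and $p=3$. For short $I$, Hölder's inequality lets us absorb the right side into the left. This proves Eq. (3), and unitarity extends it to longer intervals.

The expression in Eq. (4) equals

$$e^{-i\delta H_\perp}\Gamma_\beta(e^{-i\delta H_r}-1)\psi(t)+\Gamma_\beta[\psi(t+\delta)-U_0(\delta)\psi(t)] .$$

The first term is $O(\delta^{1/4})$ in $L^2_t$, by Eqs. (A2), (A3) and (3).

For the second term, let $t\in J_k=[k\delta,(k+1)\delta]$. The bracket is the Duhamel integral from $k\delta$ to $t+\delta$, minus $U_0(\delta)$ times the one from $k\delta$ to $t$. Apply Eq. (A3) with $p=3$ to $D=\Gamma_\beta$ and to $D=\Gamma_\beta U_0(\delta)$. Hölder's inequality then bounds the $L^2(J_k)$ norm by $C\delta^{1/3}\sum_\beta\|\Gamma_\beta\psi\|_{L^2(J_k\cup J_{k+1})}$. Summing the squares over $k$ proves Eq. (4).

Finally, by Eq. (3), the argument for Eq. (A3) also works with $H$ in place of $H_{\rm osc}$. For the control $\epsilon f$ it gives $\|\Gamma_\beta[\psi(t)-e^{-itH}\psi]\|_{L^3_t}\le C|\epsilon|\,\|\psi\|$. Inserting this into Duhamel's formula proves Eq. (5). ∎

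## Appendix B: Absence of hidden symmetries

Until the last step we omit species $B$. We write $N=N_A$, $W=W_A$, $H=H_C+H_A$ and $\Pi=\Pi_C\Pi_A$.

Let $\mathcal K$ be the space of $L^2$ functions of $x_1,\dots,x_N$ that are symmetric in $x_2,\dots,x_N$. Let $\Gamma$ be $\Gamma_{01}$ acting on bosonic states, with values in $\mathcal K$. Then $W=N\Gamma^\dagger\Gamma$. With $P_{ij}$ the transpositions, the Bose projector on $\mathcal K$ is $\Sigma=N^{-1}\sum_{j=1}^NP_{1j}$.

A *chamber* is an open set on which $x_1,\dots,x_N$ are strictly ordered. Let $\mathcal D\subset\mathcal K$ consist of the smooth functions with compact support in the union of the chambers. By elliptic regularity, eigenfunctions of $H$ are real analytic on $\mathbb R\times$chamber.

**1. No eigenfunction vanishes at contact.** Let $\psi$ be an eigenfunction with $\Gamma\psi=0$. By symmetry it vanishes on every plane $x_0=x_j$. We use the following fact twice: an analytic solution that is even across a plane and vanishes on it has zero Cauchy data, and hence is zero.

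On the convex set $\{x_0<x_2,\ x_1<x_2<\dots<x_N\}$, this fact applies to $\psi+P_{01}\psi$. Thus

$$\psi(x_0,x_1,x_2,\dots)=-\psi(x_1,x_0,x_2,\dots).$$

As $x_1\to x_2$, the right side tends to zero. So $\psi$ vanishes on an open part of the plane $x_1=x_2$. There the term $g_{AA}\delta(x_1-x_2)\psi$ drops out, and $\psi$ solves the analytic equation across the plane. Since $\psi$ is even under $P_{12}$, it vanishes nearby. Analyticity and Bose symmetry give $\psi=0$.

**2. Heat expansion at contact.** Define $M_\tau=\Gamma e^{-\tau H}\Gamma^\dagger$ and

$$K=-\tfrac14\partial_1^2+2V(x_1)+\sum_{j\ge2}\big(-\tfrac12\partial_j^2+V(x_j)\big).$$

We claim that for $u\in\mathcal D$, in norm as $\tau\to0$,

$$N\sqrt{4\pi\tau}\,M_\tau u=u-\tau Ku+\tau^2\Big(\tfrac12K^2-\tfrac1{12}V''(x_1)\Big)u+o(\tau^2). \tag{B1}$$

We use the parametrix of Ref. [20], in the coordinates $r=(x_0-x_1)/\sqrt2$ and $X=(x_0+x_1)/2$. Near $r=0$ and the support of $u$,

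$$H=-\tfrac12\partial_r^2+K+\tfrac12V''(X)r^2+O(r^4),$$

where $X$ replaces $x_1$ in $K$. Set $a_0=u$ and $a_k(r)=-\int_0^1s^{k-1}(Ha_{k-1})(sr)\,ds$, so that $(k+r\partial_r)a_k=-Ha_{k-1}$. Then

$$a_1=-Ku-\tfrac16V''r^2u+O(r^4),\qquad a_2|_{r=0}=\tfrac12K^2u-\tfrac1{12}V''u .$$

Let $F_\tau=\zeta(r)(4\pi\tau)^{-1/2}e^{-r^2/2\tau}(a_0+\tau a_1+\tau^2a_2)$. The cutoff $\zeta$ equals one near zero, and it is so narrow that $F_\tau$ vanishes near all other contact planes.

As $\tau\to0$, $F_\tau$ tends to $\Gamma_{01}^\dagger u$ in the dual of $Q$, and $\|(\partial_\tau+H)F_\tau\|=O(\tau^{7/4})$. Duhamel's formula gives $\|e^{-\tau H}\Gamma_{01}^\dagger u-F_\tau\|_Q=O(\tau^{9/4})$. Now apply $\Gamma_{01}\Sigma$. The terms $\Gamma_{01}P_{1j}F_\tau$ with $j\ge2$ vanish, and Eq. (B1) follows.

By Eq. (2), $\sqrt\tau M_\tau$ is bounded for $\tau\le1$. Hence

$$N\sqrt{4\pi\tau}\,M_\tau\to1\quad\text{strongly on }\mathcal K. \tag{B2}$$

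**3. Reduction to the contact plane.** The commutant of the $W[f]$ is weakly closed, contains $\Pi$, and is invariant under conjugation by $e^{itH}$. Time averages split any of its elements into parts of definite frequency, and these parts determine all its matrix elements. It therefore suffices to treat an element $S$ with

$$HS=S(H+\nu),\qquad S=P_{s'}SP_s,\qquad s,s'=\pm,$$

and to show that $S$ is a multiple of $P_s$.

Both $S$ and $S^\dagger$ preserve $Q$. For $f\ge0$, commutation gives $S^\dagger W[f]S\le\|S\|^2W[f]$. Letting $f$ tend to a delta function yields $\|\Gamma S\psi\|\le\|S\|\,\|\Gamma\psi\|$, and also $SW=WS$ as forms. The range of $\Gamma$ is dense. So there is a bounded $T=P_{s'}TP_s$ on $\mathcal K$ with

$$\Gamma S=T\Gamma,\qquad\Gamma S^\dagger=T^\dagger\Gamma,\qquad M_\tau T=e^{-\nu\tau}TM_\tau . \tag{B3}$$

**4. $T$ commutes with even functions of $x_1$.** Insert Eq. (B1) into Eq. (B3) between vectors $u,v\in\mathcal D$. The first order gives

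$$\langle Ku,Tv\rangle=\langle T^\dagger u,(K+\nu)v\rangle . \tag{B4}$$

Since $K$ preserves $\mathcal D$, this identity can be iterated, and it cancels the $K^2$ terms at second order. What remains says that $T$ commutes with $b''(x_1)$.

Suppose $T$ commutes with smooth functions $F(x_1)$ and $G(x_1)$ that are bounded together with their derivatives. By Eq. (B4), it commutes with $2[F,[K,G]]=F'G'$. In particular it commutes with $F'^2$ and with $F'(F'^2)'=2F'^2F''$. If $F'\ne0$ almost everywhere, it follows that $T$ commutes with $F''$. By induction, $T$ commutes with $b^{(2k)}(x_1)$ for all $k\ge1$.

These functions separate the points of $(0,\infty)$. Indeed, if they all agree at $x$ and $x'$, Taylor's series gives $b''(y+x)+b''(y-x)=b''(y+x')+b''(y-x')$ for all $y$. Fourier transformation in $y$ forces $x=x'$. Thus $T$ commutes with every bounded even function of $x_1$.

**5. $T$ is a multiplication operator on the positive orthant.** Identify each parity sector of $\mathcal K$ with its restriction to $x_1>0$. By step 4, $T$ acts there as a bounded family $T(x)$, with $x=x_1$, of operators on the remaining coordinates.

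Let $G_\tau(x,x')$ be the operator-valued kernel of $G_\tau=e^{-\tau H_A}\Sigma$ with respect to $x_1$. The Sobolev inequality gives $\|G_\tau(x,x')\|\le C\tau^{-1/2}$. Because $H=H_C+H_A$, the kernel of $M_\tau$ is $k_\tau(x,x')G_\tau(x,x')$, where $k_\tau$ is the scalar heat kernel of $H_C$. On a parity sector, a reflected term proportional to $k_\tau(x,-x')$ is added.

Mehler's formula and $0\le b\le b(0)$ give

$$\frac{k_\tau(x,-x')}{k_\tau(x,x')}\le e^{\tau b(0)}e^{-2xx'/\sinh\tau}.$$

Divide the kernel form of Eq. (B3) by $k_\tau(x,x')$. For almost all $x,x'>0$ and $\tau\le1$,

$$\|G_\tau(x,x')T(x')-e^{-\nu\tau}T(x)G_\tau(x,x')\|\le C\tau^{-1/2}e^{-2xx'/\sinh\tau}.$$

Test this on functions whose $x_1$-support is a compact subset of $(0,\infty)$, and let $\tau\to0$. Since $G_\tau\to\Sigma$ strongly, $T$ commutes with $\Theta\Sigma\Theta$, where $\Theta$ projects onto $x_1>0$.

The eigenspace of $\Theta\Sigma\Theta$ at eigenvalue one is $\mathcal S=L^2_{\rm sym}(\mathbb R_+^N)$. Hence $\mathcal S$ reduces $T$. On $\mathcal S$, the operator $T$ commutes with the compressions $N^{-1}\sum_jF(x_j)$ of the functions $F(x_1)$. These separate unordered configurations, so they generate a maximal abelian algebra. Thus $T$ acts on $\mathcal S$ by multiplication with a bounded symmetric function $c$.

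The products $F(x_1)v$ with $v\in\mathcal S$ span a dense subspace of the functions in $\mathcal K$ supported in $\mathbb R_+^N$. On these functions $T=c$ and $T^\dagger=\bar c$. Consequently $Tu=cu$ on $\mathbb R_+^N$, for every $u$ of parity $s$.

**6. Conclusion.** Equation (B4) now says that $K(cv)=c(K+\nu)v$ as distributions on $0<x_1<\dots<x_N$. Choose $v$ locally equal to $1$, and then locally equal to $x_j$. This gives $\nabla c=0$ and $\nu c=0$. By symmetry, $c$ is constant on $\mathbb R_+^N$.

Let $\psi$ be an eigenfunction of parity $s$. Since $\nu c=0$, the vector $\psi'=S\psi-c\psi$ is an eigenfunction or zero. Its trace $\Gamma\psi'$ vanishes on $\mathbb R_+^N$. This trace is analytic in each chamber, and every chamber meets $\mathbb R_+^N$. Hence $\Gamma\psi'=0$, and step 1 gives $\psi'=0$. Thus $S=cP_s$.

Finally, restore species $B$ and apply the result to both species. An operator commuting with all $W_A[f]$ and $W_B[f]$ has the two representations

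$$S_1+\Pi_C\Pi_AS_2=S_3+\Pi_C\Pi_BS_4,$$

where $S_1,S_2$ act on $B$ and $S_3,S_4$ act on $A$. Comparing tensor factors gives $S_1\propto1$ and $S_2\propto\Pi_B$. This proves Proposition 1. ∎

## Appendix C: Proof of Proposition 2

Put $\hat\chi(y)=\int\chi(t)e^{iyt}dt$. Below, $\psi$ denotes a product eigenvector of $H$ with energy $E$. Such vectors form a basis.

**(a)** For normalized solutions $\zeta(t),\zeta'(t)$ at zero control, let $m(t)=\chi(t)\langle\Gamma_{01}\zeta(t),\Gamma_{01}\zeta'(t)\rangle$. Equations (3) and (4) give $\|m(\cdot+\delta)-m\|_{L^1}\le C\delta^{1/4}$. With $\delta=\pi/\omega$,

$$\Big|\int e^{i\omega t}m(t)\,dt\Big|=\frac12\Big|\int e^{i\omega t}[m(t)-m(t+\delta)]\,dt\Big|\le C\omega^{-1/4}. \tag{C1}$$

The other pairs $(0,j)$ are treated alike, so $\|L_\omega\|\le C$.

Next, $L_\omega\psi=\omega^{1/4}\hat\chi(H-E+\omega)W_A\psi$. This tends to zero, because $H$ is bounded below, $\hat\chi$ decays rapidly, and $W_A\psi$ lies in the dual of $Q$.

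**(b)** We have $L_\omega^\dagger\psi=\sum_{j\in A}P_{1j}\xi_\omega(u)$, where $u=\Gamma_{01}\psi$ and

$$\xi_\omega(u)=\omega^{1/4}\int\chi(s)e^{-i(\omega+E)s}e^{isH}\Gamma_{01}^\dagger u\,ds .$$

By (a), it suffices to prove $W_\sigma[f]\xi_\omega(u)\to0$ in the space without Bose symmetry.

The function $u$ lies in the form domain $Q_\perp$ of $H_\perp$, since the impurity eigenfunction and its derivative are bounded. We have $\|(e^{i\delta H_\perp}-1)u\|\le C\delta^{1/2}\|u\|_{Q_\perp}$. The argument for Eq. (C1), applied to $\chi(t)\langle\Gamma_{01}\zeta(t),u\rangle$, therefore gives $\|\xi_\omega(u)\|\le C\|u\|_{Q_\perp}$.

Let $K_0$ be the oscillator Hamiltonian of the center of mass of atoms 0 and 1, plus the full Hamiltonian of all other atoms. Its eigenvectors span a dense subspace of $Q_\perp$. We may thus assume that $u$ is one of them.

With $H_{\rm ref}=H_r+K_0$, define

$$\rho(t)=\omega^{1/4}\int_0^t\chi(s)e^{-i(\omega+E)s}e^{-i(t-s)H_{\rm ref}}\Gamma_{01}^\dagger u\,ds=a(t,r)\,u .$$

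One integration by parts and Eq. (A1) bound the $n$th Hermite coefficient of $a$ by

$$\frac{C\omega^{1/4}(1+n)^{-1/4}}{1+|n-\omega|}.$$

Hence $\rho$ is continuous with values in $Q$. The second bound in Eq. (A1) gives

$$\sup_{t,r}|a(t,r)|\le C\omega^{-1/12}\log\omega\to0 . \tag{C2}$$

Let $g$ be any piecewise constant control that vanishes on $[0,1]$, and let $t_f\ge1$. Every term $c_\beta\Gamma_\beta^\dagger\Gamma_\beta$ of $H(g)-H_{\rm ref}$ involves atom 0 or atom 1. For each such term,

$$\|\Gamma_\beta\rho\|\le C\|a\|_\infty\|u\| .$$

For a contact term, this holds because the arguments of $u$ are linear coordinates on the contact plane. For a barrier term, it holds because $b$ is integrable.

Duhamel's formula and the dual of Eq. (3) now give

$$\|U_g\xi_\omega(u)-\rho(t_f)\|\le C\sum_{\beta}\|\Gamma_\beta\rho\|_{L^{3/2}_t}\to0,$$

where the sum runs over these terms. The vector $\rho(t_f)$ does not depend on $g$. Comparing with $g=0$ yields $(e^{it_fH}U_g-1)\xi_\omega(u)\to0$.

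By Eq. (5), $\limsup\|W_\sigma[f]\xi_\omega(u)\|\le C\epsilon$ for every small $\epsilon>0$. This proves (b) for real step functions. Linearity and $L^3$ approximation give the general case.

**(c)** Let $\mu$ be the spectral measure of $W_A\psi$ with respect to $H$. Then

$$\|L_\omega^\dagger\psi\|^2=\omega^{1/2}\int|\hat\chi(y-E-\omega)|^2\,d\mu(y),$$

and $|\hat\chi|$ is bounded below on $[-1,1]$. If this norm tended to zero, we would have $\mu([y,y+1])=o(y^{-1/2})$, and hence $\int e^{-\tau y}d\mu=o(\tau^{-1/2})$ as $\tau\to0$. By Eq. (B2), this integral is asymptotic to a positive multiple of $\tau^{-1/2}\|\Gamma_{01}\psi\|^2$. Since $\Gamma_{01}\psi\neq0$, this is a contradiction. ∎

## Appendix D: Proof of Theorem 2

Parity exchanges the regions $x_0<0$ and $x_0>0$. Therefore $|\sin\alpha_0|\le2\sqrt{p_L(1-p_L)}$, which proves (i).

**1. A stored state.** Let $H_{BC}=H_B+H_C-\lambda W_B$, with ground-state energy $E_\lambda$. By taking the modulus and averaging, we can choose a ground state $\Xi_\lambda\ge0$ that is even and Bose symmetric. Let $q_\lambda$ be its probability of $|x_0|<0.1$.

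Put $\theta(x)=\max(-1,\min(1,10x))$, and let $\Xi$ be $(1+\theta(x_0))\Xi_\lambda$, normalized. The norm before normalization is at least one, since $\theta$ is odd. The weight of $\Xi$ at $x_0<0$ is thus at most $q_\lambda/2$. The ground-state equation gives

$$\langle\Xi,(H_{BC}-E_\lambda)\Xi\rangle\le\tfrac12\int\theta'(x_0)^2\,\Xi_\lambda^2=50q_\lambda .$$

Since $|e^{-iy}-1|^2\le2y$ for $y\ge0$, we have $\|(e^{-it(H_{BC}-E_\lambda)}-1)\Xi\|^2\le100q_\lambda t$. The state $\Xi$ therefore satisfies

$$p_L(t)\le q_\lambda(1+200t). \tag{D1}$$

**2. The limit of strong attraction.** By scaling, the operator

$$D_n=-\tfrac12\sum_{i=0}^n\partial_i^2-\lambda\sum_{j=1}^n\delta(x_0-x_j)$$

has spectral bottom $\lambda^2e_n$. Multiplying a trial state for $D_{n-1}$ by $e^{-\lambda|x_n-x_0|/2}$ shows that $e_n\le e_{n-1}-1/4$. This is the binding argument of Ref. [21].

Fix $\ell>0$. Use a smooth partition of unity into the region where all $|x_j-x_0|<\ell$ and the regions where one $|x_j-x_0|>\ell/2$. In the latter regions, one delta term drops out. The IMS localization formula gives

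$$D_n\ge\lambda^2e_n+\tfrac14\lambda^2\,\mathbf 1\big(\max_j|x_j-x_0|\ge\ell\big)-C\ell^{-2}. \tag{D2}$$

Now let $n=10$, and let $X$ be the center of mass of these eleven atoms. Write $H_{BC}=H_{\rm cm}+H_{\rm rel}+R$, where

$$H_{\rm cm}=-\tfrac1{22}\partial_X^2+11V(X),\qquad R=\sum_i[b(x_i)-b(X)],$$

and $H_{\rm rel}$ acts only on relative coordinates.

Both $H_{BC}$ and $H_{\rm cm}+H_{\rm rel}$ are bounded below by $D_n$. Both have ground-state energy at most $\lambda^2e_n+o(\lambda^2)$. To see this, rescale by $1/\lambda$ a fixed, nearly optimal, compactly supported trial function of the relative coordinates. The $g_{BB}$ term then costs only $O(\lambda)$.

By Eq. (D2), all relative distances tend to zero in probability in both ground states. Hence $\langle R\rangle\to0$ in both. The variational principle then shows that $\langle\Xi_\lambda,H_{\rm cm}\Xi_\lambda\rangle$ tends to the lowest eigenvalue $E_{\rm cm}$ of $H_{\rm cm}$. This eigenvalue is simple and isolated, with an even eigenfunction $\phi>0$. It follows that

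$$q_\lambda\to q_\infty=\int_{-0.1}^{0.1}\phi^2\,dX .$$

**3. The constant.** Here $V=X^2/2+(16/\sqrt{2\pi})e^{-2X^2}$. A Gaussian trial density with mean $1.3$ and variance $0.02$ gives

$$E_{\rm cm}/11<0.052+0.856+0.270<1.2 .$$

On $[0,1]$, the function $k=11\sqrt{2(V-1.2)}$ is positive and decreasing. The logarithmic derivative $y=\phi'/\phi$ obeys $y(0)=0$ and $y'\ge k^2-y^2$. At $X=0.1,0.2,\dots,0.9$, the values of $k/11$ exceed

$$3.1,\ 3.0,\ 2.8,\ 2.6,\ 2.3,\ 2.0,\ 1.6,\ 1.3,\ 0.9 .$$

Comparison on $[0,0.1]$ gives $y(0.1)\ge k(0.1)\tanh3.4>0.99\,k(0.1)$. The inequality $y>0.99k$ persists up to $X=1$, because equality would imply $y'>0\ge0.99k'$. In particular, $\phi$ increases on $[0,1]$.

The right Riemann sum gives $\int_{0.1}^{0.9}k\,dX>18.15$. Also $q_\infty\le0.2\,\phi(0.1)^2$ and $0.1\,\phi(0.9)^2\le1/2$. Hence

$$q_\infty\le\frac{\phi(0.1)^2}{\phi(0.9)^2}\le e^{-1.98\times18.15}<3\times10^{-16}.$$

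For large $\lambda$, Eq. (D1) thus gives $p_L(t)\le6\times10^{-14}(1+t)$.

**4. Loading.** Let $\Psi_R=\Phi_A'\otimes\Xi$, where $\Phi_A'$ has all $A$ atoms at $x<0$. Then $\Psi_R\perp\Pi\Psi_R$. The normalized state

$$\Psi_1=\cos(\alpha_0/2)\,\Psi_R+\sin(\alpha_0/2)\,\Pi\Psi_R$$

has the same parity expectation as $\Psi_0$. By Corollary 1, it can be loaded within $10^{-8}$, up to a phase. Species $A$ is decoupled during storage, so the triangle inequality gives

$$\sqrt{p_L(t)}\le\sqrt{p_*}+\sqrt{6\times10^{-14}(1+t)}+10^{-8}.$$

This implies Eq. (9). ∎
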